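\documentclass[a4paper, 12pt]{amsart}
\calclayout

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\setlist[description]{labelindent=\parindent,font=\normalfont}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\mbf}[1]{\mathbf{#1}}
\newcommand{\rra}{\rightrightarrows}
\newcommand{\germ}[2]{[#1]_{#2}}
\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
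\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Lie groupoids and a universal property]{Lie groupoids recovered from their orbit spaces by a universal property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58H05, 57R30, 57P05}
\keywords{Lie groupoids, diffeology, bibundles, Q-manifolds}

\begin{abstract}
Miyamoto proved that taking orbit spaces gives an equivalence between lift-complete Lie groupoids and quasi-\'etale diffeological spaces, with surjective submersive bibundles and surjective local subductions as arrows, and a similar equivalence for Q-manifolds with all arrows. We give a short proof of both statements. It rests on one observation: the space of germs of local lifts along a quasi-\'etale map has the universal property of a fiber product with respect to submersions. The groupoid of a space, the bibundle of a map, and the uniqueness of that bibundle all follow formally. The same proof shows that the domain of the bibundle may be any Lie groupoid, and that the bibundle is unique up to a unique isomorphism.
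\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

The orbit space $M/G$ of a Lie groupoid $G \rra M$ forgets the arrows of $G$, but sometimes they can be recovered. If $G$ is the groupoid of an open cover of a manifold $X$, then $M/G = X$ and $G = M \times_X M$. If $H \rra N$ comes in the same way from a manifold $Y$, then a smooth map $X \to Y$ is represented by the bibundle $M \times_Y N$. Everything one needs to know about these objects, from associativity to the uniqueness of the bibundle, follows from the universal property of fiber products.

In general $M/G$ is only a diffeological space, and $G \mapsto M/G$ is a functor $\mbf{F}:\mbf{Bi} \to \mbf{Diffeol}$ on the bicategory of Lie groupoids and principal bibundles. Identifying isomorphic bibundles turns $\mbf{Bi}$ into the Hilsum--Skandalis category $\mbf{HS}$. Miyamoto \cite{Miy23} found two settings in which $\mbf{F}$ loses nothing. The terms are defined in Sections \ref{sec:background} and \ref{sec:lift-complete}.
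\begin{description}
\item[(A)] $\mbf{LiftComp}^{\onto}$ has lift-complete Lie groupoids as objects and surjective submersive bibundles as arrows. $\mbf{QUED}^{\onto}$ has second-countable quasi-\'etale spaces as objects and surjective local subductions as arrows.
\item[(B)] $\mbf{QLiftComp}$ has as objects the lift-complete Lie groupoids whose orbit maps are Q-charts, and as arrows all principal bibundles. $\mbf{QMan}$ has second-countable Q-manifolds as objects and all smooth maps as arrows.
\end{description}

\begin{theorem}[{\cite[Theorem 1.1]{Miy23}}]
\label{thm:main}
The functor $\mbf{F}$ has restrictions
\begin{description}
\item[(A)] $\mbf{F}_{(A)}:\mbf{LiftComp}^{\onto} \to \mbf{QUED}^{\onto}$,
\item[(B)] $\mbf{F}_{(B)}:\mbf{QLiftComp} \to \mbf{QMan}$.
\end{description}
Each is essentially surjective, full on 1-arrows, and faithful up to isomorphism of 1-arrows, and so becomes an equivalence of categories on passing to $\mbf{HS}$. Two lift-complete Lie groupoids represent isomorphic stacks if and only if their orbit spaces are diffeomorphic.
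\end{theorem}

We show that the argument for open covers proves this theorem too. The fiber product of maps $u:U \to X$ and $v:V \to X$ is replaced by the manifold $L(u,v)$ of germs of local lifts of $u$ along $v$. When $v$ is quasi-\'etale, $L(u,v)$ has the universal property of $U \times_X V$ for all pairs of maps $Z \to U$, $Z \to V$ of which the first is a submersion. When $v$ is a Q-chart, it has this property for all pairs (Lemma \ref{lem:universal}). Each map that we need is then defined by naming its two components, and each identity is proved by comparing components. The argument makes no use of the structure of the domain groupoid, so it gives more.

\begin{theorem}
\label{thm:lift}
Let $G \rra M$ be any Lie groupoid, let $H \rra N$ be lift-complete, and let $f:M/G \to N/H$ be smooth. Assume that
\begin{description}
\item[(A)] $f$ is a local subduction, or
\item[(B)] the orbit map of $H$ is a Q-chart.
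\end{description}
Then $f$ is induced by a principal bibundle $G \to H$, and between any two such bibundles there is exactly one isomorphism.
\end{theorem}

The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite{Miy23}. It uses smooth families of sections to construct a transition relating two lifts, shows that this transition depends smoothly on the base point, and uses it to invert the action maps of a bibundle. For faithfulness, it passes to an open cover, replaces bibundles by functors, and checks naturality by calculating with germs. Here existence, smoothness and uniqueness are settled together in Lemma \ref{lem:universal}. Bibundles are never replaced by functors, and faithfulness takes one paragraph. We assume no result of \cite{Miy23}. Beyond elementary manifold theory, we use only the standard facts about $\mbf{Bi}$ and $\mbf{F}$ stated in Subsection \ref{sec:groupoids}.

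Several ingredients are due to others. Groupoids of germs go back to Haefliger \cite{Hae58}. They were attached to diffeological orbifolds and quasifolds in \cite{IZL18,IZP20}, and Karshon and Miyamoto \cite{KM22} proved the forerunner of Theorem \ref{thm:main} for quasifolds. Our groupoid and our bibundle have the same underlying spaces of germs as those in \cite[Section 4]{Miy23}. The key local step in Lemma \ref{lem:universal}, that a map into a totally disconnected fiber is constant on a ball, is taken from \cite[Lemma 3.13]{Miy23}. The argument for Lemma \ref{lem:submersion} is Villatoro's \cite[Proposition 3.10]{Vil23}, and Proposition \ref{prop:arrows} combines two statements of \cite{Miy23}. For Q-charts, the view of $M \times_X M$ as an \'etale groupoid is rooted in Barre's work \cite{Bar73}; see \cite[Section 2]{Shi26} for a diffeological account. The closest precedent for our method is Carchedi's \cite{Car19}, where the Haefliger stack is shown to be terminal with respect to local diffeomorphisms. What we add is the universal property with respect to submersions, and the deduction of the whole theorem from it.

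Section \ref{sec:background} fixes the definitions from diffeology and groupoid theory. Section \ref{sec:lift-complete} introduces $L(u,v)$ and proves two lemmas. Section \ref{sec:equivalence} deduces Theorems \ref{thm:main} and \ref{thm:lift}.

\section{Diffeology and Lie groupoids}
\label{sec:background}

Components of a manifold may have different dimensions.\footnote{Theorem \ref{thm:main} requires this, since $\R \sqcup \R^2$ is a Q-manifold.} Bases of Lie groupoids and domains of charts are Hausdorff and second-countable. Other manifolds, such as arrow spaces and bibundles, need be neither. We write composition as juxtaposition, and $\germ{\varphi}{x}$ for the germ of $\varphi$ at $x$.

\subsection{Diffeology}
\label{sec:diffeology}

Our reference is \cite{IZ13}. Topological terms refer to the D-topology, in which a set is open if its preimage under every plot is open. The exception is that we call a subset \define{totally disconnected} if every plot with image in it is locally constant. The plots of a quotient are the maps that locally lift to plots.

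A smooth map $\pi:X \to Y$ is a \define{local subduction} if, whenever $p$ is a plot of $Y$ and $p(r) = \pi(x)$, there is a plot $q$ of $X$ with $q(r) = x$ and $\pi q = p$ near $r$.

\begin{definition}
A local subduction $v:V \to X$ from a manifold is \define{quasi-\'etale} if its fibers are totally disconnected and
\begin{enumerate}
\item[(QE)] every smooth map $\varphi$ from an open subset of $V$ to $V$ with $v\varphi = v$ is a local diffeomorphism.
\end{enumerate}
It is a \define{Q-chart} if, in addition,
\begin{enumerate}
\item[(Q)] two plots $p,q$ of $V$ with $vp = vq$ that agree at a point agree near that point.
\end{enumerate}
The space $X$ is \define{quasi-\'etale}, respectively a \define{Q-manifold}, if it is covered by the images of quasi-\'etale maps, respectively Q-charts.
\end{definition}

The conditions on plots above are local, so they also apply to smooth maps defined on manifolds.

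\subsection{Lie groupoids}
\label{sec:groupoids}

We follow \cite{MM03,Ler10}. Lie groupoids $G \rra M$ and $H \rra N$ have source and target submersions $s,t$ with Hausdorff fibers, and orbit maps $\pi_G:M \to M/G$ and $\pi_H:N \to N/H$. A Lie groupoid is \define{\'etale} if $s$, and hence $t$, is a local diffeomorphism.

A \define{bibundle} $P:G \to H$ is a manifold with smooth \define{anchors} $a:P \to M$ and $b:P \to N$, and commuting smooth actions of $G$ on the left and $H$ on the right. The point $g \cdot p \cdot h$ is defined on
\[
G \times_M P \times_N H = \{(g,p,h) \mid s(g) = a(p),\ b(p) = t(h)\},
\]
and its anchors are $t(g)$ and $s(h)$. The bibundle is \define{principal} if $a$ is a surjective submersion and
\begin{equation}
\label{eq:principal}
P \times_N H \to P \times_M P, \quad (p,h) \mapsto (p, p \cdot h)
\end{equation}
is a diffeomorphism. A principal bibundle is \define{surjective submersive} if $b$ is also a surjective submersion.

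A \define{morphism} of bibundles is a smooth map that preserves the anchors and the actions. A morphism $\varepsilon$ of principal bibundles is an isomorphism. Indeed, each local section $\sigma$ of $a$ gives a local trivialization $(x,h) \mapsto \sigma(x) \cdot h$, and in the trivializations given by $\sigma$ and $\varepsilon\sigma$ the map $\varepsilon$ is the identity.

We use two standard facts. First, Lie groupoids, principal bibundles and their isomorphisms form a bicategory $\mbf{Bi}$, and two Lie groupoids are isomorphic in $\mbf{HS}$ exactly when they represent isomorphic stacks \cite{Blo08,Ler10}. Second, a principal bibundle $P$ \define{induces} a unique smooth map $\ol{P}:M/G \to N/H$ with
\begin{equation}
\label{eq:induced}
\ol{P}\pi_G a = \pi_H b,
\end{equation}
and $G \mapsto M/G$, $P \mapsto \ol{P}$ is a functor $\mbf{F}$ that identifies isomorphic bibundles \cite{Wat22}.

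The following properties of local subductions are well known.

\begin{lemma}
\label{lem:basic}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Submersions are local subductions, and so are composites of local subductions. If $f$ is smooth, $q$ is a smooth surjection, and $fq$ is a local subduction, then so is $f$.
\item Local subductions are open maps.
\item For every Lie groupoid $G$, the map $\pi_G$ is a local subduction, and $M/G$ is second-countable.
\end{enumerate}
\end{lemma}

\begin{proof}
For the three claims in (a), respectively: compose with a local section; lift twice; lift along $fq$ and compose with $q$. For (b), if $W$ is open and $p(r) \in \pi(W)$, then a lift of $p$ through a point of $W$ stays in $W$ near $r$, so $p^{-1}(\pi(W))$ is open. For (c), let $p(r) = \pi_G(x)$. Take any lift $q$ of $p$ near $r$, an arrow from $q(r)$ to $x$, and a local section $\sigma$ of $s$ through that arrow. Then $t\sigma q$ is a lift through $x$. By (b), $M/G$ is a continuous open image of $M$, so it is second-countable.
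\end{proof}

\section{Lift-complete Lie groupoids}
\label{sec:lift-complete}

Let $u:U \to X$ and $v:V \to X$ be smooth maps from manifolds to a diffeological space. A \define{lift} of $u$ along $v$ is a smooth map $\varphi$ from an open subset of $U$ to $V$ with $v\varphi = u$ on its domain. Set
\[
L(u,v) := \{\germ{\varphi}{x} \mid \varphi \text{ is a lift},\ x \in \dom\varphi\}, \qquad a(\germ{\varphi}{x}) := x, \qquad b(\germ{\varphi}{x}) := \varphi(x).
\]
The sets $\{\germ{\varphi}{x} \mid x \in \dom \varphi\}$ are a basis for the usual sheaf topology, in which $a$ is a local homeomorphism. We give $L(u,v)$ the smooth structure that makes $a$ a local diffeomorphism. Then $b$ is smooth, and $ua = vb$. We call $a\varepsilon$ and $b\varepsilon$ the first and second \define{anchors} of a map $\varepsilon$ into $L(u,v)$.

If $G$ is \'etale, the \define{effect} of an arrow $g$ is the germ $\Eff(g) := \germ{t\sigma}{s(g)}$, where $\sigma$ is a local section of $s$ through $g$. This defines a smooth map
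\[
\Eff:G \to L(\pi_G,\pi_G)
\]
with anchors $(s,t)$. It is a local diffeomorphism, because $s$ and $a$ are.

\begin{definition}
A Lie groupoid $G$ is \define{lift-complete} if it is \'etale, its orbits are totally disconnected, and $\Eff:G \to L(\pi_G,\pi_G)$ is bijective.
\end{definition}

This is \cite[Definition 3.5]{Miy23} in our notation. Injectivity says that $G$ is effective. Surjectivity is the condition called (LC) there, that every orbit-preserving smooth map is locally given by a bisection.

\begin{remark}
\label{rem:identify}
If $G$ is lift-complete, then $\Eff$ is a diffeomorphism, and we use it to identify $(G,s,t)$ with $(L(\pi_G,\pi_G),a,b)$. Effects are germs of diffeomorphisms, so (QE) holds and $\pi_G$ is quasi-\'etale.
\end{remark}

\subsection{Two lemmas}
\label{sec:lemmas}

The first lemma is the universal property.

\begin{lemma}
\label{lem:universal}
Let $Z$ be a manifold, and let $\alpha:Z \to U$ and $\beta:Z \to V$ be smooth maps with $u\alpha = v\beta$. Assume that
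\begin{description}
\item[(A)] $\alpha$ is a submersion and the fibers of $v$ are totally disconnected, or
\item[(B)] $v$ is a Q-chart.
\end{description}
Then there is exactly one smooth map $\varepsilon:Z \to L(u,v)$ with anchors $(\alpha,\beta)$.
\[
\begin{tikzcd}
Z \ar[dr, dashed, "\varepsilon"] \ar[drr, bend left=20, "\beta"] \ar[ddr, bend right=25, "\alpha"'] & & \\
& {L(u,v)} \ar[r, "b"] \ar[d, "a"'] & V \ar[d, "v"] \\
& U \ar[r, "u"] & X
\end{tikzcd}
\]
\end{lemma}

\begin{proof}
We claim that for each $z \in Z$ there is a lift $\varphi$ with $\beta = \varphi\alpha$ near $z$, and that its germ at $\alpha(z)$ is unique.

In case (A), identify a neighbourhood of $z$ with $W \times B$, where $W \subseteq U$ is open, $B$ is an open ball about $0$, and $\alpha$ is the projection to $W$. For each $w \in W$, the plot $\beta(w,\cdot)$ lies in $v^{-1}(u(w))$, so it is constant. Thus $\varphi := \beta(\cdot,0)$ works. Its germ is unique because $\alpha$ is open. In case (B), since $v$ is a local subduction, there is a lift $\varphi$ taking $\alpha(z)$ to $\beta(z)$. Condition (Q) gives both $\beta = \varphi\alpha$ near $z$ and the uniqueness of the germ.

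Put $\varepsilon(z) := \germ{\varphi}{\alpha(z)}$. The same $\varphi$ works at all points near $z$, so there $\varepsilon$ is the map $z' \mapsto \germ{\varphi}{\alpha(z')}$. Hence $\varepsilon$ is smooth, with anchors $(\alpha,\beta)$. Conversely, by continuity any smooth map with first anchor $\alpha$ has this form near $z$ for some lift $\varphi'$. If its second anchor is $\beta$, then $\beta = \varphi'\alpha$ near $z$, so its value at $z$ is $\varepsilon(z)$.
\end{proof}

The second lemma supplies the submersions needed in case (A).

\begin{lemma}
\label{lem:submersion}
Let $v:V \to X$ be quasi-\'etale. A smooth map of manifolds $\beta:Z \to V$ is a submersion if and only if $v\beta$ is a local subduction.
\end{lemma}

\begin{proof}
One direction is Lemma \ref{lem:basic} (a). For the other, given $z \in Z$, take a lift $\tau$ of $v$ along $v\beta$ with $\tau(\beta(z)) = z$. Then $v\beta\tau = v$, so $\beta\tau$ is a local diffeomorphism by (QE). Hence $d_z\beta$ is onto.
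\end{proof}

\section{An equivalence of categories}
\label{sec:equivalence}

We treat essential surjectivity, fullness and faithfulness in that order. In verifying that a first anchor is a submersion, we use only that submersions are stable under composition and base change. For instance, if $a:P \to M$ is a submersion, then so is
\begin{equation}
\label{eq:first-anchor}
G \times_M P \times_N H \to M, \quad (g,p,h) \mapsto t(g),
\end{equation}
since forgetting $h$ is a base change of $t:H \to N$, and forgetting $p$ is then a base change of $a$.

\begin{proposition}
\label{prop:objects}
Let $X$ be a second-countable quasi-\'etale space.
\begin{description}
\item[(A)] $X$ is diffeomorphic to the orbit space of a lift-complete Lie groupoid $\Gamma$.
\item[(B)] If $X$ is a Q-manifold, we can arrange that $\pi_\Gamma$ is a Q-chart.
\end{description}
\end{proposition}

\begin{proof}
Quasi-\'etale maps have open images, so countably many of them, $\pi_i:M_i \to X$, cover $X$. Their disjoint union $\pi:M \to X$ is a surjective local subduction with totally disconnected fibers. Put $\Gamma := L(\pi,\pi)$, with $s := a$ and $t := b$. Then $s$ is a local diffeomorphism, so $\pi t = \pi s$ is a local subduction. Lemma \ref{lem:submersion}, applied over each $M_i$, shows that $t$ is a submersion.

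By Lemma \ref{lem:universal} (A), there are unique smooth maps
\begin{align*}
M &\to \Gamma, & x &\mapsto 1_x & &\text{with anchors } (x,x),\\
\Gamma &\to \Gamma, & g &\mapsto g^{-1} & &\text{with anchors } (t(g),s(g)),\\
\Gamma \times_M \Gamma &\to \Gamma, & (g',g) &\mapsto g'g & &\text{with anchors } (s(g),t(g')),
\end{align*}
where the last is defined for $s(g') = t(g)$. Each groupoid axiom equates two maps into $\Gamma$ with the same anchors. The first anchor is $s$, or $t$, or the source map on composable triples, and so is a submersion. The axioms therefore hold by uniqueness, and $\Gamma \rra M$ is an \'etale Lie groupoid.

Since $\pi$ is a local subduction, any two points in one of its fibers are joined by the germ of a lift. So the orbits of $\Gamma$ are the fibers of $\pi$. The resulting bijection $M/\Gamma \to X$ is a diffeomorphism, as on both sides the plots are the maps that locally lift to $M$. Finally, $\Eff:\Gamma \to L(\pi,\pi)$ has the same anchors as the identity, so it is the identity. Thus $\Gamma$ is lift-complete.

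For (B), choose the $\pi_i$ to be Q-charts. The map $\pi$ is quasi-\'etale by Remark \ref{rem:identify}. It satisfies (Q) because two plots that agree at a point take values in a single $M_i$ near that point.
\end{proof}

In the next two propositions, $G$, $H$ and $f$ are as in Theorem \ref{thm:lift}, and
\[
L := L(f\pi_G, \pi_H).
\]

\begin{proposition}
\label{prop:full}
The manifold $L$, with anchors $a$ and $b$, is a principal bibundle $G \to H$ that induces $f$.
\end{proposition}

\begin{proof}
By Remark \ref{rem:identify}, $\pi_H$ is quasi-\'etale and $H = L(\pi_H,\pi_H)$. So Lemma \ref{lem:universal} applies to maps into $L$ and to maps into $H$. In case (A) the first anchor must be a submersion, and in case (B) there is no condition.

\emph{Actions.} On $G \times_M L \times_N H$ we have $f\pi_G(t(g)) = f\pi_G(a(p)) = \pi_H(b(p)) = \pi_H(s(h))$. Since \eqref{eq:first-anchor} is a submersion, there is a unique smooth map $(g,p,h) \mapsto gph \in L$ with anchors $(t(g),s(h))$. The identities
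\[
1p1 = p \quad\text{and}\quad g'(gph)h' = (g'g)p(hh')
\]
hold because their two sides have the same anchors, and the first anchors $a(p)$ and $t(g')$ are submersions. Hence $g \cdot p := gp1$ and $p \cdot h := 1ph$ make $L$ a bibundle.

\emph{Principality.} The map $a$ is a local diffeomorphism, and it is onto because $f\pi_G$ lifts locally along $\pi_H$. In case (A), $\pi_H b = f\pi_G a$ is a local subduction, so $b$ is a submersion by Lemma \ref{lem:submersion}. In that case, the maps $(p,q) \mapsto b(q)$ on $L \times_M L$ and $(p,h) \mapsto s(h)$ on $L \times_N H$ are therefore submersions too.

If $a(p) = a(q)$, then $\pi_H(b(q)) = \pi_H(b(p))$. So in both cases there is a smooth map $\delta:L \times_M L \to H$ with anchors $(b(q),b(p))$. It satisfies
\[
p \cdot \delta(p,q) = q \quad\text{and}\quad \delta(p,p \cdot h) = h,
\]
since both sides of the first identity have anchors $(a(q),b(q))$, and both sides of the second have anchors $(s(h),t(h))$. Thus $(p,q) \mapsto (p,\delta(p,q))$ is a smooth inverse of \eqref{eq:principal}, and $L$ is principal. It induces $f$ because $f\pi_G a = \pi_H b$.
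\end{proof}

\begin{proposition}
\label{prop:faithful}
If a principal bibundle $P:G \to H$ induces $f$, then there is exactly one isomorphism $P \to L$.
\end{proposition}

\begin{proof}
The left anchor of $P$ is a submersion. By \eqref{eq:induced} and Lemma \ref{lem:universal}, there is exactly one smooth map $\varepsilon:P \to L$ that preserves anchors. The maps $\varepsilon(g \cdot p \cdot h)$ and $g \cdot \varepsilon(p) \cdot h$ on $G \times_M P \times_N H$ both have anchors $(t(g),s(h))$, so they are equal. Thus $\varepsilon$ is a morphism of principal bibundles, and hence an isomorphism.
\end{proof}

These two propositions prove Theorem \ref{thm:lift}. It remains to match the two classes of arrows in Theorem \ref{thm:main} (A).

\begin{proposition}
\label{prop:arrows}
Let $P:G \to H$ be a principal bibundle, with $H$ lift-complete. Then $P$ is surjective submersive if and only if $\ol{P}$ is a surjective local subduction.
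\end{proposition}

\begin{proof}
By Lemma \ref{lem:submersion}, $b$ is a submersion exactly when $\pi_H b = \ol{P}\pi_G a$ is a local subduction. As $\pi_G a$ is a surjective local subduction, Lemma \ref{lem:basic} (a) shows that this happens exactly when $\ol{P}$ is a local subduction. The image of $b$ is $H$-invariant, and $\pi_H$ maps it onto the image of $\ol{P}$. So $b$ is surjective exactly when $\ol{P}$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The orbit space of a lift-complete Lie groupoid is quasi-\'etale by Remark \ref{rem:identify}, and second-countable by Lemma \ref{lem:basic} (c). It is a Q-manifold if the orbit map is a Q-chart. By Proposition \ref{prop:arrows}, a principal bibundle between lift-complete groupoids is an arrow of $\mbf{LiftComp}^{\onto}$ exactly when its image under $\mbf{F}$ is an arrow of $\mbf{QUED}^{\onto}$. In particular, such bibundles are closed under composition, and both restrictions of $\mbf{F}$ exist.

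They are essentially surjective by Proposition \ref{prop:objects}. They are full, and faithful up to isomorphism, by Theorem \ref{thm:lift}, together with Proposition \ref{prop:arrows} in case (A). So they are equivalences on passing to $\mbf{HS}$.

A diffeomorphism between the orbit spaces of two lift-complete groupoids is an isomorphism in $\mbf{QUED}^{\onto}$. By the equivalence, the groupoids are then isomorphic in $\mbf{HS}$, so they represent isomorphic stacks. The converse holds because $\mbf{F}$ is a functor.
\end{proof}

\subsection{An example and an extension}
\label{sec:extension}

The submersion hypothesis in Lemma \ref{lem:universal} (A) cannot be dropped.

\begin{example}
Let $v:\R \to \R/\{\pm 1\}$ be the quotient map. The distinct points $\germ{\id}{0}$ and $\germ{-\id}{0}$ of $L(v,v)$ both have anchors $(0,0)$, so uniqueness fails when $Z$ is a point. This is how $L(v,v)$ retains the isotropy at $0$, which the ordinary fiber product discards.
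\end{example}

Since $G$ is arbitrary in Theorem \ref{thm:lift}, a Lie groupoid with quasi-\'etale orbit space has a universal lift-complete quotient.

\begin{corollary}
Let $G$ be a Lie groupoid with $M/G$ quasi-\'etale. There are a lift-complete Lie groupoid $\Gamma$ and a surjective submersive bibundle $R:G \to \Gamma$ with the following property. Every surjective submersive bibundle $P$ from $G$ to a lift-complete groupoid $H$ is isomorphic to $Q \circ R$ for a surjective submersive $Q:\Gamma \to H$, which is unique up to isomorphism.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:objects} to $M/G$ to get $\Gamma$, and let $R$ induce the identity of $M/G$. By Theorem \ref{thm:lift}, $Q \circ R \cong P$ exactly when $\ol{Q} = \ol{P}$, and such a $Q$ exists and is unique up to isomorphism. Both $R$ and $Q$ are surjective submersive by Proposition \ref{prop:arrows}.
\end{proof}

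\end{document}
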